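\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Talagrand's inequality under strict stochastic covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A measure on the discrete cube has the stochastic covering property if the effect of switching one coordinate on can always be absorbed by switching at most one other coordinate off. It is an open problem whether such measures satisfy Talagrand's inequality. We prove the inequality for certifiable functions, with constant $O(1/\delta)$, whenever the second switch is unnecessary with probability at least $\delta$. No monotonicity of the function and no bound on the marginals is assumed. The result applies to every strongly Rayleigh measure after independent noise of strength $\delta$. We do not settle the boundary case $\delta=0$. There we prove a weaker dimension-free estimate: an event with certificates of size $m$ has total covariance $O(m^2)$ with the coordinates. Both results follow from a version of Russo's formula for negatively dependent measures.
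\end{abstract}

\section{Introduction}
Let $V$ be a finite set and let $X=(X_j)_{j\in V}$ have law $\mu$ on $\{0,1\}^V$. A function $f:\{0,1\}^V\to\mathbb R$ is \textbf{$m$-certified} if for every $x$ there are weights $\alpha_j(x)\in[0,1]$ such that
\[
\sum_{j\in V}\alpha_j(x)\leq m
\qquad\text{and}\qquad
f(x)-f(y)\leq\sum_{j\in V}\alpha_j(x)\one_{\{x_j\neq y_j\}}\quad\text{for all }y.
\]
For product measures, Talagrand \cite{Talagrand} proved that such a function has Gaussian tails at scale $\sqrt m$, however large $V$ is. The strength of his inequality lies in the fact that the weights may depend on $x$.

Negatively dependent measures are a natural setting for an extension. Borcea, Br\"and\'en, and Liggett \cite{BBL} call $\mu$ \textbf{strongly Rayleigh} if the polynomial $\EE\prod_jz_j^{X_j}$ has no zero with all $z_j$ in the open upper half-plane. Examples include random spanning trees and determinantal measures with Hermitian kernels. Pemantle and Peres \cite{PP} showed that these measures have the stochastic covering property, which is defined below, and deduced Gaussian concentration for Lipschitz functions. Hermon and Salez \cite{HS} obtained a modified log-Sobolev inequality under the same assumption. In both works the scale of concentration is set by the number of coordinates or of particles.

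Adamczak and Polaczyk \cite{AP} extended the bound of Pemantle and Peres to arbitrary weights that do not depend on $x$. They also gave a sufficient condition for Talagrand's convex distance inequality and verified it for independent Bernoulli variables conditioned on their sum. This leaves open whether stochastic covering, or even the strongly Rayleigh property, implies Talagrand's inequality. In a different direction, Paulin \cite{Paulin} proved the convex distance inequality under Dobrushin's condition, which bounds the worst-case influence of each coordinate on each other one.

In this work, we prove the inequality for certified functions when the covering is strict. This falls short of a full solution in two ways. We do not obtain the convex distance inequality for general Euclidean weights, and our constant diverges as the strictness disappears. In particular, the concentration bound says nothing about measures with a fixed number of particles. Our second theorem does apply to them.

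\medskip

To state the results, call an event $\sigma$ of positive probability a \emph{pinning} if it prescribes the values of some of the coordinates, possibly none. The other coordinates are \emph{free}. We write $\Cov_\sigma$ and $\Var_\sigma$ for covariance and variance given $\sigma$.

\begin{definition}
The measure $\mu$ has the \textbf{stochastic covering property} if the following holds for every pinning $\sigma$ and every $j$ with $\Var_\sigma(X_j)>0$. There are random vectors $Y^0$ and $Y^1$, where $Y^b$ has the law of $(X_i)_{i\neq j}$ given $\sigma$ and $X_j=b$, such that a.s.\ $Y^1\leq Y^0$ and the two vectors differ in at most one coordinate. The covering is \textbf{$\delta$-strict} if always $\PP[Y^0=Y^1]\geq\delta$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\mu$ have the $\delta$-strict stochastic covering property, where $\delta\in(0,1]$, and let $f$ be $m$-certified. For every $t\geq0$,
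\[
\max\bigl\{\PP[f(X)\geq\EE f(X)+t],\ \PP[f(X)\leq\EE f(X)-t]\bigr\}
\leq\exp\Bigl(-\frac{\delta t^2}{16m}\Bigr).
\]
\end{theorem}

An event has \textbf{certificates of size $m$} if it is a union of subcubes, each of which fixes at most $m$ coordinates. The fixed values may include both zeros and ones.

\begin{theorem}\label{thm:critical}
There is an absolute constant $C$ with the following property. If $\mu$ has the stochastic covering property and $B$ has certificates of size $m\geq1$, then
\[
\sum_{j\in V}\bigl|\Cov(\one_B(X),X_j)\bigr|\leq Cm^2.
\]
\end{theorem}

The Cauchy--Schwarz inequality only bounds this sum by a multiple of $\sqrt{|V|}$. For product measures it is at most $m$, and under $\delta$-strict covering it is at most $3m/(2\delta)$ by Corollary~\ref{cor:level} below. We do not know whether a bound linear in $m$ holds in general.

\paragraph{Sketch of proof strategy.}
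Let $g$ be a linear function with positive coefficients. Revealing $X_j$ reduces the expected covariance of $F$ and $g$ by a multiple of $\Cov(F,X_j)$. We weight the coordinates so that these reductions add up to $\Cov(F,g)$, simultaneously for all $F$. Negative correlation makes every weight at least one, and induction then gives a version of Russo's formula whose coefficients lie in $[0,1]$. Under strict covering, the coefficients of $g$ can be perturbed by arbitrary signs, which bounds $\sum_j|\Cov(F,X_j)|$. Combining this with the covering coupling controls the entropy gained by revealing a coordinate. Without strictness, we apply the formula after discarding all certificates that meet a sparse random set, and then extrapolate to density zero.

Induction by conditioning on a suitably chosen coordinate goes back, in this setting, to Feder and Mihail \cite{FM}. The entropy recursion is that of Lu and Yau \cite{LY}, which Hermon and Salez \cite{HS} first combined with the covering coupling.

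\section{Proofs of the main theorems}
We begin with the covariance formula. We then prove Theorem~\ref{thm:main} by the entropy method, and finally Theorem~\ref{thm:critical}.

In the covering coupling for the coordinate $j$, we have $\Cov_\sigma(X_i,X_j)=-\Var_\sigma(X_j)\,\PP[Y^0_i\neq Y^1_i]$ for $i\neq j$. The events on the right are disjoint. Thus $\delta$-strict covering implies, for every pinning $\sigma$ and every $j$,
\begin{equation}\label{eq:dominance}
\Cov_\sigma(X_i,X_j)\leq0\quad(i\neq j),
\qquad
\sum_{i\neq j}|\Cov_\sigma(X_i,X_j)|\leq(1-\delta)\Var_\sigma(X_j).
\end{equation}
Ordinary stochastic covering gives the same inequalities with $\delta=0$.

For a function $F$ on the cube, let $D_jF(x)$ be its value with $x_j$ set to $1$ minus its value with $x_j$ set to $0$. Put
\[
s_j=\Var\bigl(X_j\mid X_i,\ i\neq j\bigr),
\qquad
I(F)=\sum_j\EE\bigl[s_j|D_jF(X)|\bigr].
\]
Given the other coordinates, $s_j$ is at most the probability of either value of $X_j$. Hence, if $F_j$ is any function that does not depend on $x_j$, then
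\begin{equation}\label{eq:onesided}
\EE\bigl[s_j|D_jF(X)|\bigr]=\EE\bigl[s_j|D_j(F-F_j)(X)|\bigr]\leq\EE|F(X)-F_j(X)|.
\end{equation}

For a product measure, the formula of Margulis \cite{Margulis} and Russo \cite{Russo} reads $\Cov(F,\sum_j\theta_jX_j)=\sum_j\theta_j\EE[s_jD_jF]$. The next lemma shows that negative dependence only damps its terms.

\begin{lemma}\label{lem:russo}
Let $X$ be a random element of $\{0,1\}^W$, with $W$ finite, and let $\theta\in(0,\infty)^W$. Call a bounded random variable $Y$ on the same probability space \emph{admissible} if
\[
0\leq\Cov_\sigma(X_j,Y)\leq\theta_j\Var_\sigma(X_j)
\]
for every pinning $\sigma$ of $X$ and every $j\in W$. Suppose that $g=\sum_j\theta_jX_j$ is admissible. Then for every admissible $Y$ there are functions $u_j:\{0,1\}^W\to[0,1]$ such that, for every $F$,
\begin{equation}\label{eq:russo}
\Cov(F(X),Y)=\sum_{j\in W}\theta_j\,\EE\bigl[u_j(X)\,s_j\,D_jF(X)\bigr].
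\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|W|$. The empty case is trivial. If $W=\{j\}$, then $\Cov(F,Y)=D_jF\cdot\Cov(X_j,Y)$, and the claim follows from admissibility.

Let $|W|\geq2$. The hypotheses persist when we condition on a value of $X_j$ and remove $j$ from $W$. This operation does not change $s_i$ for $i\neq j$. The induction hypothesis therefore provides functions $u_i^{(j)}$ with values in $[0,1]$, independent of $F$, such that
\begin{equation}\label{eq:induction}
\EE\Cov(F,Y\mid X_j)=\sum_{i\neq j}\theta_i\,\EE\bigl[u_i^{(j)}s_iD_iF\bigr].
\end{equation}
If $\Cov(X_j,Y)=0$ for some $j$, then $\EE[Y\mid X_j]$ is constant because $X_j$ is binary. The left side of \eqref{eq:induction} is then $\Cov(F,Y)$, and we take $u_j=0$ and $u_i=u_i^{(j)}$.

Otherwise all the $X_j$ are nondegenerate, and we may define
\[
r_j=\frac{\theta_j\Var(X_j)}{\Cov(X_j,Y)}\geq1,\qquad R=\sum_jr_j\geq2.
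\]
The law of total covariance gives
\[
\Cov(F,Y)=\EE\Cov(F,Y\mid X_j)+\frac{\Cov(F,X_j)\Cov(X_j,Y)}{\Var(X_j)}.
\]
Multiplying by $r_j$ and summing over $j$, we obtain
\begin{equation}\label{eq:balance}
R\Cov(F,Y)=\sum_jr_j\,\EE\Cov(F,Y\mid X_j)+\Cov(F,g).
\end{equation}
First take $Y=g$. Moving the last term to the left proves \eqref{eq:russo} with
\[
u_i=\frac1{R-1}\sum_{j\neq i}r_ju_i^{(j)},\qquad 0\leq u_i\leq\frac{R-r_i}{R-1}\leq1.
\]
The lemma is now proved for $g$ in all cases; denote its coefficients by $u_i^g$. For general $Y$, we insert this formula into \eqref{eq:balance}. This proves \eqref{eq:russo} with
\[
u_i=\frac1R\Bigl(u_i^g+\sum_{j\neq i}r_ju_i^{(j)}\Bigr),\qquad 0\leq u_i\leq\frac{1+R-r_i}{R}\leq1.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:level}
If $\mu$ has the $\delta$-strict stochastic covering property with $\delta\in(0,1]$, then every $F$ satisfies
\[
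\sum_{j\in V}|\Cov(F(X),X_j)|\leq\frac3{2\delta}\,I(F).
\]
\end{corollary}

\begin{proof}
Choose $\varepsilon_j\in\{-1,1\}$ with $\varepsilon_j\Cov(F,X_j)\geq0$. Put $\theta_j^\pm=1\pm\varepsilon_j\delta/2$ and $g^\pm=\sum_j\theta^\pm_jX_j$. By \eqref{eq:dominance},
\[
\theta_j^\pm\Var_\sigma(X_j)\geq\Cov_\sigma(X_j,g^\pm)
\geq\Bigl(1-\frac\delta2-\Bigl(1+\frac\delta2\Bigr)(1-\delta)\Bigr)\Var_\sigma(X_j)
=\frac{\delta^2}2\Var_\sigma(X_j).
\]
Thus Lemma~\ref{lem:russo} applies to $Y=g^\pm$ with weights $\theta^\pm$. Subtracting the two formulas gives
\[
\delta\sum_j|\Cov(F,X_j)|=\Cov(F,g^+-g^-)=\sum_j\EE\bigl[(\theta_j^+u_j^+-\theta_j^-u_j^-)\,s_jD_jF\bigr].
\]
Both $\theta_j^+u_j^+$ and $\theta_j^-u_j^-$ lie in $[0,3/2]$, so the right side is at most $\frac32I(F)$.
\end{proof}

For positive $F$, write $\Ent(F)=\EE[F\log F]-\EE F\log\EE F$. Lipschitz constants refer to the Hamming distance.

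\begin{lemma}\label{lem:entropy}
Let $\mu$ be as in Corollary~\ref{cor:level}. If $\log F$ is $L$-Lipschitz, then $\Ent(F)\leq(3L/\delta)\,I(F)$.
\end{lemma}

\begin{proof}
Fix $j$ with $X_j$ nondegenerate, and put $H=\EE[F\mid X_j]$ and $H_b=\EE[F\mid X_j=b]$. In the covering coupling, the two conditioned configurations differ at $j$ and in at most one other coordinate. Hence $|\log H_1-\log H_0|\leq2L$. By Jensen's inequality,
\[
\Ent(H)\leq\Cov(H,\log H)=\Var(X_j)(H_1-H_0)(\log H_1-\log H_0)\leq2L\,|\Cov(F,X_j)|.
\]
The resulting bound on $\Ent(H)$ is trivial for degenerate $X_j$.

We now use induction on $n=|V|$, the case $n=0$ being trivial. For each $j$,
\[
\Ent(F)=\EE\Ent(F\mid X_j)+\Ent(\EE[F\mid X_j]).
\]
The conditional measures are $\delta$-strict, so the first term is at most $(3L/\delta)\sum_{i\neq j}\EE[s_i|D_iF|]$. Summing over $j$ and applying Corollary~\ref{cor:level}, we find
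\[
n\Ent(F)\leq\frac{3L}\delta(n-1)I(F)+2L\sum_j|\Cov(F,X_j)|\leq\frac{3L}\delta\,n\,I(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An $m$-certified function is $1$-Lipschitz, and any two of its values differ by at most $m$. We may therefore assume $t\leq m$.

Let $|\lambda|\leq1/4$ and $F=e^{\lambda f}$. Let $f_j(x)$ be the minimum of $f$ over the two values of $x_j$, so that $0\leq f-f_j\leq\alpha_j\leq1$. Applying \eqref{eq:onesided} with $F_j=e^{\lambda f_j}$ gives
\[
I(F)\leq|\lambda|e^{|\lambda|}\,\EE\Bigl[F\sum_j\alpha_j\Bigr]\leq\frac43|\lambda|\,m\,\EE F.
\]
Lemma~\ref{lem:entropy}, with $L=|\lambda|$, now yields $\Ent(e^{\lambda f})\leq(4m/\delta)\lambda^2\,\EE e^{\lambda f}$.

We finish with Herbst's argument. The last inequality says that the derivative of $\lambda^{-1}\log\EE e^{\lambda f}$ is at most $4m/\delta$. This function tends to $\EE f$ as $\lambda\to0$, so
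\[
\log\EE e^{\lambda(f-\EE f)}\leq\frac{4m\lambda^2}\delta\qquad\text{for }|\lambda|\leq1/4.
\]
Markov's inequality with $\lambda=\pm\delta t/(8m)$ gives the two tail bounds.
\end{proof}

We turn to Theorem~\ref{thm:critical}. From now on $\mu$ is only assumed to have the stochastic covering property. For $G\subseteq V$, put $N_G=\sum_{j\in G}X_j$.

\begin{corollary}\label{cor:hidden}
Suppose that $F$ does not depend on the coordinates in $G$. For each $j\notin G$, let $F_j$ be a function that does not depend on the coordinates in $G\cup\{j\}$. Then
\[
|\Cov(F(X),N_G)|\leq\sum_{j\notin G}\EE|F(X)-F_j(X)|.
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:russo} to the restriction of $X$ to $W=V\setminus G$, with $\theta\equiv1$. By \eqref{eq:dominance} with $\delta=0$, both $g=N_W$ and $Y=-N_G$ are admissible. Then use \eqref{eq:onesided} for the restricted vector.
\end{proof}

Write $B$ as a union of subcubes, each fixing at most $m$ coordinates. The set of coordinates fixed by a subcube is its \emph{support}. For $G\subseteq V$, let $\varphi(G)$ be the indicator of the union of those subcubes whose support avoids $G$. Thus $\varphi(\emptyset)=\one_B$, and the function $\varphi(G)$ does not depend on the coordinates in $G$. For any family $\psi$ indexed by the subsets of $V$, define
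\[
\nabla_\ell\psi(G)=\psi(G)-\psi(G\cup\{\ell\}).
\]
These operators commute and satisfy $\nabla_\ell^2=\nabla_\ell$.

\begin{lemma}\label{lem:count}
There is an absolute constant $C_0$ such that, for $r\in\{1,2,3\}$ and all $G$ and $x$,
\[
\sum_{\ell_1,\ldots,\ell_r\in V}\bigl|\nabla_{\ell_1}\cdots\nabla_{\ell_r}\varphi(G)(x)\bigr|\leq C_0m^r.
\]
\end{lemma}

\begin{proof}
Each term is at most $8$ and depends only on the set $A=\{\ell_1,\ldots,\ell_r\}$. Each set arises from at most $27$ tuples. It suffices to show that, for $k\leq3$, at most $8m^k$ sets of size $k$ give a nonzero term.

Let $\mathcal C$ be the family of supports of those subcubes that contain $x$ and have support disjoint from $G$. Call a set \emph{blocking} if it meets every member of $\mathcal C$. Then $\varphi(G\cup E)(x)=0$ exactly when $E$ is blocking. For each non-blocking $E$, fix a member $C(E)\in\mathcal C$ disjoint from $E$.

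Suppose that $A$ gives a nonzero term. For each $\ell\in A$ there must be a non-blocking $E\subseteq A$ such that $E\cup\{\ell\}$ is blocking. Hence every element of $A$ lies in a minimal blocking subset of $A$. Given any $E\subsetneq A$, we can therefore choose a minimal blocking set $M\subseteq A$ with $M\not\subseteq E$. The set $M\cap E$ is non-blocking. Since $M$ is blocking, it meets $C(M\cap E)$, necessarily at an element of $A\setminus E$.

Thus $A$ can be built from the empty set one element at a time. When the current set is $E$, the next element belongs to $C(E')$ for some non-blocking $E'\subseteq E$, which leaves at most $2^{|E|}m$ choices. The bound $8m^k$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Splitting the coordinates according to the sign of $\Cov(\one_B,X_j)$, we see that it suffices to prove $|\Cov(\one_B,N_S)|=O(m^2)$ for every $S\subseteq V$.

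Let the elements of $S$ arrive at independent exponential times of rate one, and let $G_t$ be the set of arrivals by time $t$. This process has generator $\mathcal L=-\sum_{\ell\in S}\nabla_\ell$. We write $\mathbf E$ for expectation over the arrival times; covariances are taken over $X$ only. For $r\in\{0,1,2\}$, define
\[
\Phi_r(t)=\sum_{\ell\in S}\mathbf E\Cov\bigl((\mathcal L^r\varphi)(G_t\cup\{\ell\}),X_\ell\bigr).
\]
Adjoining $\ell$ commutes with $\mathcal L$, so $\Phi_0'=\Phi_1$ and $\Phi_1'=\Phi_2$. Moreover, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:start}
|\Cov(\one_B,N_S)-\Phi_0(0)|\leq\sum_{\ell\in S}\EE\bigl|\nabla_\ell\varphi(\emptyset)(X)\bigr|\leq C_0m.
\end{equation}

The event $\{\ell\in G_t\}$ has probability $1-e^{-t}$ and is independent of $G_t\cup\{\ell\}$. Consequently,
\[
(1-e^{-t})\Phi_r(t)=\mathbf E\Cov\bigl((\mathcal L^r\varphi)(G_t),N_{G_t}\bigr).
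\]
For fixed $G$, apply Corollary~\ref{cor:hidden} with $F=(\mathcal L^r\varphi)(G)$ and $F_j=(\mathcal L^r\varphi)(G\cup\{j\})$. Since $F-F_j=\nabla_j\mathcal L^r\varphi(G)$, Lemma~\ref{lem:count} bounds $|\Cov(F,N_G)|$ by $C_0m^{r+1}$. Therefore
\[
|\Phi_r(t)|\leq\frac{2C_0m^{r+1}}t\qquad\text{for }0<t\leq1.
\]
Taylor's formula at $T=1/m$ now gives
\[
|\Phi_0(0)|=\Bigl|\Phi_0(T)-T\Phi_1(T)+\int_0^Tt\,\Phi_2(t)\,dt\Bigr|\leq6C_0m^2.
\]
Together with \eqref{eq:start}, this proves the theorem.
\end{proof}

\section{Applications}\label{sec:applications}
We use the following known facts. Strongly Rayleigh measures have the stochastic covering property \cite[Section~2]{PP}. They are closed under projections, under pinnings, and under reweighting by $\exp(\sum_jh_jx_j)$ for real $h_j$. They include the determinantal measures with Hermitian kernels $0\leq K\leq\mathrm{Id}$, and in particular weighted spanning tree measures \cite{BBL}.

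\paragraph{Certifiable functions.}
We first record Theorem~\ref{thm:main} in the form that is customary in combinatorics; compare \cite[Theorem~2.29]{JLR} for product measures.

\begin{corollary}\label{cor:certifiable}
Let $\mu$ be as in Theorem~\ref{thm:main}. If $f$ is $1$-Lipschitz and the event $\{f\geq b\}$ has certificates of size $m$, then for all $t\geq0$,
\[
\PP[f(X)\leq b-t]\;\PP[f(X)\geq b]\leq\exp\Bigl(-\frac{\delta t^2}{32m}\Bigr).
\]
\end{corollary}

\begin{proof}
We may assume that $\{f\geq b\}$ is nonempty. Let $-h(x)$ be the Hamming distance from $x$ to this set. Then $h$ is $m$-certified: take $\alpha(x)$ to be the indicator of the support of a nearest certifying subcube. We have $h=0$ on $\{f\geq b\}$ and $h\leq-t$ on $\{f\leq b-t\}$. With $a=-\EE h(X)\geq0$, Theorem~\ref{thm:main} bounds the product by $\exp\bigl(-\delta(a^2+(t-a)_+^2)/(16m)\bigr)$. Finally, $a^2+(t-a)_+^2\geq t^2/2$.
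\end{proof}

\paragraph{Strongly Rayleigh measures with noise.}
Any amount of independent noise makes the covering strict. The noise may delete particles at some sites and insert them at others, or it may preserve all the marginals.

\begin{corollary}\label{cor:noise}
Let $Z$ be strongly Rayleigh and let $\delta\in(0,1)$. Obtain $X$ by replacing each $Z_j$, independently with probability $\delta$, by an independent Bernoulli variable of arbitrary mean $a_j\in[0,1]$. Then the law of $X$ has the $\delta$-strict stochastic covering property. In particular, it satisfies Theorem~\ref{thm:main} and Corollary~\ref{cor:certifiable}.
\end{corollary}

\begin{proof}
Put $q_j(z)=1-\delta a_j+\delta a_jz$. The generating polynomial of $X$ is $\prod_jq_j(z_j)$ times that of $Z$ evaluated at
\[
w_j=1+\frac{(1-\delta)(z_j-1)}{q_j(z_j)}.
\]
This is a real M\"obius map of determinant $1-\delta>0$, so it preserves the upper half-plane. Since $q_j$ has no zero there, $X$ is strongly Rayleigh and has the stochastic covering property.

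Fix a pinning $\sigma$ of $X$. Given $\sigma$, the law of $Z$ is reweighted by a product of nonnegative functions of single coordinates, so it remains strongly Rayleigh. The noise at the free coordinates is unaffected. For distinct free $i$ and $j$, we thus have
\[
\Cov_\sigma(X_i,X_j)=(1-\delta)^2\Cov_\sigma(Z_i,Z_j),
\qquad
\Var_\sigma(X_j)\geq(1-\delta)\Var_\sigma(Z_j).
\]
Applying \eqref{eq:dominance} with $\delta=0$ to the conditional law of $Z$ gives $\sum_{i\neq j}|\Cov_\sigma(X_i,X_j)|\leq(1-\delta)\Var_\sigma(X_j)$. In any covering coupling, the left side equals $\Var_\sigma(X_j)\,\PP[Y^0\neq Y^1]$. The covering is therefore $\delta$-strict.
\end{proof}

Taking all $a_j=0$ covers every determinantal measure with Hermitian kernel $0\leq K\leq(1-\delta)\mathrm{Id}$, since it is a thinning of the measure with kernel $K/(1-\delta)$. Taking all $a_j=1$ covers the kernels with $\delta\,\mathrm{Id}\leq K\leq\mathrm{Id}$.

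\paragraph{Thresholds.}
Theorem~\ref{thm:critical} requires no noise. It shows that an event with bounded certificates cannot have a sharp threshold as the external field varies.

\begin{corollary}\label{cor:threshold}
Let $\mu$ be strongly Rayleigh, let $h\in[-1,1]^V$, and let $\mu_s$ be the probability measure proportional to $\exp(s\sum_jh_jx_j)\,\mu(x)$. If $B$ has certificates of size $m\geq1$, then
\[
|\mu_s(B)-\mu_{s'}(B)|\leq Cm^2|s-s'|\qquad\text{for all }s,s'\in\mathbb R.
\]
\end{corollary}

\begin{proof}
The derivative of $\mu_s(B)$ is $\sum_jh_j\Cov_{\mu_s}(\one_B,X_j)$. Each $\mu_s$ is strongly Rayleigh, so Theorem~\ref{thm:critical} applies.
\end{proof}

For example, suppose that every conductance of a finite connected network is multiplied by a factor in $[e^{-\varepsilon},e^\varepsilon]$. If a property of the random spanning tree can always be certified by the states of $m$ edges, then its probability changes by at most $Cm^2\varepsilon$, whatever the size of the network.

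\end{document}
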